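\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3.0cm,a4paper]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}

\title{A short proof of the spectral norm bounds\\ for block Markov chain random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\hat N$ count the transitions in a stationary path of length $T_n$ of a Block Markov Chain (BMC) on $n$ states. Sanders and Senen--Cerda proved that $\|\hat N-\E[\hat N]\|=O_{\P}(\sqrt{T_n/n})$ if $T_n=\Omega(n\ln n)$, and that the same bound holds for all $T_n=\omega(n)$ once the most visited states are trimmed from $\hat N$. This paper gives a short and self-contained proof of both statements. It rests on one exponential moment bound, one union bound over integer vectors, and two geometric series. It needs no light and heavy pairs, no discrepancy property with its case analysis, and no concentration inequality from the literature.
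\end{abstract}

\section{Introduction}

Spectral algorithms for community detection treat an observed matrix as a low-rank signal plus noise, and their guarantees depend on the spectral norm of the noise. The basic example is the Erd\H{o}s--R\'enyi random graph with expected degree $d$. Feige and Ofek \cite{FO} showed that its noise has norm $O(\sqrt d)$, provided that vertices of high degree are removed when $d$ is small compared to $\ln n$. Their proof follows a method of Kahn and Szemer\'edi \cite{FKS}, which is elementary but ends in a long case analysis.

When the observation is a path of a Markov chain, the entries of the matrix are also dependent. Sanders and Senen--Cerda \cite{SS} extended the bound of Feige and Ofek to this setting. In this paper we give a new proof of their theorem, in which both the treatment of the dependence and the passage to the spectral norm are short.

\subsection{Block Markov Chains (BMCs)}

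The parameters of a BMC are a number of clusters $K$, a probability vector $\alpha\in\R^K$, and a stochastic matrix $p\in\R^{K\times K}$. We work under the hypothesis of \cite{SS}:

\begin{assumption}\label{ass}
The parameters $K,\alpha,p$ do not depend on $n$, all entries of $\alpha$ and $p$ are positive, and $p$ is invertible.
\end{assumption}

Partition $[n]=\{1,\ldots,n\}$ into clusters $\V_1,\ldots,\V_K$ with $|\V_a|=\lfloor n\alpha_a\rfloor$ for $a\geq2$. We take $n\geq1/\min_a\alpha_a$, so that no cluster is empty. If $\pi$ denotes the stationary distribution of $p$, then the transition matrix and the stationary distribution of the BMC are
\begin{equation}\label{eq:P}
P_{ij}=\frac{p_{ab}}{|\V_b|}
\quad\text{and}\quad
\Pi_j=\frac{\pi_b}{|\V_b|}
\qquad\text{for } i\in\V_a,\ j\in\V_b .
\end{equation}
Let $X_0,\ldots,X_{T_n}$ be a path with $X_0$ drawn from $\Pi$. Its transition counts and their means are
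\[
\hat N_{ij}=\sum_{t=0}^{T_n-1}\one[X_t=i,X_{t+1}=j]
\quad\text{and}\quad
N_{ij}=\E[\hat N_{ij}]=T_n\Pi_iP_{ij}.
\]

\subsection{Spectral norm in BMCs}

The three statements in this subsection are the results of \cite{SS}. The first identifies the order that an upper bound should have.

\begin{proposition}\label{prop:lower}
Under Assumption~\ref{ass}, if $T_n=\omega(n)$ and $T_n=o(n^2)$, then there is a constant $\mathfrak e>0$ such that for all large $n$,
\[
\P\Bigl[\|\hat N-N\|>\tfrac12\sqrt{T_n/n}\Bigr]\geq1-\e^{-\mathfrak eT_n/n}.
\]
\end{proposition}

For short paths the upper bound involves trimming. Let $D_j=\sum_i\hat N_{ij}$ be the number of visits to $j$. We say that $\Gamma\subseteq[n]$ is obtained by \emph{trimming $m$ states} if $|\Gamma^{\mathrm c}|=m$ and $D_i\geq D_j$ for all $i\in\Gamma^{\mathrm c}$ and $j\in\Gamma$. Ties may be broken in any way. For a matrix $A$, let $A_\Gamma$ agree with $A$ on $\Gamma\times\Gamma$ and vanish elsewhere. The main theorem is the following.

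\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}:
\begin{enumerate}[label=(\alph*)]
\item If $T_n=\Omega(n\ln n)$, then $\|\hat N-N\|=O_{\P}(\sqrt{T_n/n})$.
\item If $T_n=\omega(n)$ and $\Gamma$ is obtained by trimming $\lfloor n\e^{-T_n/n}\rfloor$ states, then $\|\hat N_\Gamma-N\|=O_{\P}(\sqrt{T_n/n})$.
\end{enumerate}
\end{theorem}

It implies a gap in the singular values $\sigma_1\geq\sigma_2\geq\cdots$ of $\hat N_\Gamma$:

\begin{corollary}\label{cor:gap}
In the setting of Theorem~\ref{thm:main}(b), $\sigma_i(\hat N_\Gamma)=\Theta_{\P}(T_n/n)$ for $i\leq K$, and $\sigma_i(\hat N_\Gamma)=O_{\P}(\sqrt{T_n/n})$ for $i>K$.
\end{corollary}

The proof of Theorem~\ref{thm:main} in \cite{SS} passes to an $\epsilon$-net and splits $x^\top(\hat N_\Gamma-N)y$ into light and heavy pairs $(i,j)$, according to the size of $|x_iy_j|$. The light pairs require a mixing time estimate, Paulin's Bernstein inequality \cite{Paulin}, and union bounds over the net and over $\Gamma$. The heavy pairs require a second concentration inequality, a discrepancy property, and a summation over pairs of scales with six cases.

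We replace the light and the heavy estimates by a single inequality for integer vectors, Proposition~\ref{prop:integer}. After the coordinates of $x$ and $y$ are rounded to signed powers of two, the pairs in which $|x_i|$ and $|y_j|$ are far apart are controlled by the degrees. The other pairs are grouped by their smaller coordinate. Proposition~\ref{prop:integer} applies to every group in the same way, and the resulting bounds add up to the theorem. The Markov property is used only in Lemma~\ref{lem:mgf}, which we prove from first principles.

\subsection{Related literature}

Clustering in BMCs was studied by Sanders, Prouti\`ere and Yun \cite{SPY}. They trimmed a fixed number of states and obtained a bound with an extra factor $\sqrt{\ln(T_n/n)}$, which \cite{SS} removed. Jedra, Lee, Prouti\`ere and Yun \cite{JLPY} adapted the argument to block Markov decision processes. All three papers use the Kahn--Szemer\'edi method. Van Werde and Sanders \cite{VWS} obtain sharp constants for longer paths through a universality principle. Their error terms contain powers of $\ln n$ that exceed $\sqrt{T_n/n}$ when $T_n=O(n\ln n)$, so their bounds do not yield Theorem~\ref{thm:main}.

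Other methods are available when the entries are independent. Le, Levina and Vershynin \cite{LLV} use Grothendieck--Pietsch factorization and an iterative decomposition of the graph. Benaych-Georges, Bordenave and Knowles \cite{BBK} count nonbacktracking walks. Two recent papers on sparse tensors keep a light--heavy decomposition but reorganize its heavy part. Lucca and Pesenti \cite{LP} dominate that part by weighted indicator tensors. Zhou and Zhu \cite{ZZ} prove a joint discrepancy estimate that pays for each level set only once, and our grouping of many scales into one test vector has a similar purpose.

Several of our ingredients are known. Rounding to signed powers of two and using row sums for distant scales are taken from Bilu and Linial's converse to the expander mixing lemma \cite{BL}; the second device is also one of the cases in \cite{FO}. The converse in \cite{BL} tests against indicator vectors and loses a logarithm, which Proposition~\ref{prop:integer} allows us to avoid. Cook, Goldstein and Johnson \cite{CGJ} made explicit that a Bennett-type inequality for linear statistics is the probabilistic input that the Kahn--Szemer\'edi method needs. Bounding exponential moments of a Markov chain through a tilted transition matrix is classical \cite{Gillman,Lezaud}, and we count integer vectors as in Maurey's empirical method. Our contribution is the form of Proposition~\ref{prop:integer}, the summation that it permits, and the short estimate of the tilted matrix in Lemma~\ref{lem:mgf}.

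\paragraph{Structure.}
Section~\ref{sec:properties} contains the probabilistic estimates, with two routine proofs placed in Appendix~\ref{app}. Section~\ref{sec:norm} deduces Theorem~\ref{thm:main}. For completeness, Sections~\ref{sec:cor} and~\ref{sec:lower} derive Corollary~\ref{cor:gap} and Proposition~\ref{prop:lower}.

\section{Properties of BMCs}\label{sec:properties}

\paragraph{Notation.}
For matrices we write $\langle A,B\rangle=\sum_{i,j}A_{ij}B_{ij}$, $\|A\|_{\mathrm F}^2=\langle A,A\rangle$, and $\|A\|_{\max}=\max_{i,j}|A_{ij}|$. The spectral norm $\|A\|$ is the maximum of $x^\top Ay$ over Euclidean unit vectors $x,y$, and it is at most $\|A\|_{\mathrm F}$. The statement $Y_n=O_{\P}(a_n)$ means that $\limsup_n\P[|Y_n|>Ca_n]\to0$ as $C\to\infty$. We write $Y_n=\Theta_{\P}(a_n)$ if also $1/Y_n=O_{\P}(1/a_n)$. Numerical constants are not optimized.

\subsection{The entries of \texorpdfstring{$P$ and $N$}{P and N}}

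The proof of Theorem~\ref{thm:main} uses the block structure only through the next lemma, which is verified in \S\ref{app:kappa}.

\begin{lemma}\label{lem:kappa}
There is a constant $\kappa\geq1$, depending only on $\alpha$ and $p$, such that
\begin{equation}\label{eq:kappa}
\kappa^{-1}\Pi_j\leq P_{ij}\leq\kappa\Pi_j
\quad\text{and}\quad
0<\Pi_j\leq\kappa/n
\qquad\text{for all } i,j\in[n].
\end{equation}
\end{lemma}

In particular $N_{ij}\leq\kappa^3T_n/n^2$. From here on we set
\begin{equation}\label{eq:d}
d=\kappa^5\,\frac{T_n}{n},
\qquad\text{so that}\qquad
N_{ij}\leq\kappa^2N_{ij}\leq\frac dn .
\end{equation}

\subsection{An exponential moment bound}

\begin{lemma}\label{lem:mgf}
For every $F\in\R^{n\times n}$,
\[
\ln\E\bigl[\e^{\langle F,\hat N-N\rangle}\bigr]\leq\frac dn\,\e^{2\|F\|_{\max}}\|F\|_{\mathrm F}^2 .
\]
\end{lemma}

\begin{proof}
Let $Q_{ij}=P_{ij}\e^{F_{ij}}$, and let $\rho$ be the operator norm of $Q$ for the inner product $\langle g,h\rangle_\Pi=\sum_i\Pi_ig_ih_i$. Summing over all paths gives
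\begin{equation}\label{eq:paths}
\E\bigl[\e^{\langle F,\hat N\rangle}\bigr]=\langle\one,Q^{T_n}\one\rangle_\Pi\leq\rho^{T_n},
\end{equation}
where $\one$ is the all-one vector. Choose unit vectors $g,h$ for this inner product with $\rho=\langle g,Qh\rangle_\Pi$. Then
\[
\sum_{i,j}\Pi_i\Pi_j(g_ih_j-1)^2=\sum_{i,j}\Pi_i\Pi_j(g_i-h_j)^2,
\]
since both sides equal $2-2\langle g,\one\rangle_\Pi\langle h,\one\rangle_\Pi$. By \eqref{eq:kappa}, the weights $\Pi_i\Pi_j$ are within a factor $\kappa$ of the law $\Pi_iP_{ij}$ of $(X_0,X_1)$. The variable $G=g_{X_0}h_{X_1}$ therefore satisfies
\begin{equation}\label{eq:G}
\E[(G-1)^2]\leq\kappa^2\,\E[(g_{X_0}-h_{X_1})^2]=2\kappa^2(1-\E[G]).
\end{equation}
Put $Z=F_{X_0X_1}$ and $\xi=\e^Z-1$. Using $(G-1)\xi\leq(G-1)^2/(2\kappa^2)+\kappa^2\xi^2/2$ and then \eqref{eq:G},
\[
\rho=\E[G(1+\xi)]=\E[G]+\E[\xi]+\E[(G-1)\xi]\leq1+\E[\xi]+\frac{\kappa^2}{2}\E[\xi^2].
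\]
With $b=\|F\|_{\max}$, Taylor's theorem gives $\xi\leq Z+\frac12\e^{b}Z^2$ and $\xi^2\leq\e^{2b}Z^2$. Hence
\[
T_n\ln\rho\leq T_n\E[Z]+\kappa^2\e^{2b}\,T_n\E[Z^2]
=\langle F,N\rangle+\e^{2b}\sum_{i,j}\kappa^2N_{ij}F_{ij}^2 .
\]
Combine this with \eqref{eq:d} and \eqref{eq:paths}.
\end{proof}

\subsection{Bounded degrees}

Fix an integer $0\leq m<n$, let $\Gamma$ be obtained by trimming $m$ states, and let $M$ be the $\Gamma\times\Gamma$ submatrix of $\hat N-N$. The choice $m=0$ covers the untrimmed case. Applying Lemma~\ref{lem:mgf} to a single column gives the following; see \S\ref{app:degrees}.

\begin{lemma}\label{lem:degrees}
With probability at least $1-\e^{-d}$, every row and every column of $M$ has $\ell_1$-norm at most
\[
\Delta=11d+1+\ln\frac{n}{m+1}.
\]
\end{lemma}

\subsection{Integer test vectors}

For $u,v\in\Z^n$, define
\[
R(u,v)=\sqrt d\,\Bigl(\frac kn\Bigr)^{1/4}\|u\|_2\|v\|_2+k\,\|u\|_\infty\|v\|_\infty,
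\qquad\text{where } k=\|u\|_1+\|v\|_1 .
\]

\begin{proposition}\label{prop:integer}
With probability at least $1-1/n$, all $u,v\in\Z^n$ with $\|u\|_1+\|v\|_1\leq10n$ satisfy
\begin{equation}\label{eq:integer}
u^\top(\hat N-N)v\leq19\,R(u,v).
\end{equation}
\end{proposition}

It is essential that $R$ contains no logarithm, although the union bound costs about $k\ln(n/k)$ in the exponent. We achieve this by applying Lemma~\ref{lem:mgf} with entries of $F$ as large as a small multiple of $\ln(n/k)$. The price is the exponent $1/4$ in place of the natural $1/2$, and any positive exponent suffices in Section~\ref{sec:norm}.

\begin{proof}
Fix nonzero $u,v\in\Z^n$ with $k=\|u\|_1+\|v\|_1\leq10n$, and set
\[
L=\frac16\ln\frac{49n}{k}>0,
\qquad
F=\frac{kL}{R(u,v)}\,uv^\top .
\]
The second term of $R$ gives $\|F\|_{\max}\leq L$, and the first gives $(d/n)\|F\|_{\mathrm F}^2\leq kL^2\sqrt{k/n}$. Because $L\e^{2L}\leq\e^{3L}=7\sqrt{n/k}$, the right-hand side in Lemma~\ref{lem:mgf} is at most $7kL$. By Markov's inequality, \eqref{eq:integer} fails for this pair with probability
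\[
\P\bigl[\langle F,\hat N-N\rangle>19kL\bigr]\leq\e^{-12kL}=\Bigl(\frac{k}{49n}\Bigr)^{2k}.
\]
A vector $(u,v)\in\Z^{2n}$ of $\ell_1$-norm $k$ is the sum of a multiset of $k$ of the $4n$ signed coordinate vectors. There are thus at most $\binom{4n+k-1}{k}\leq(14\e n/k)^k\leq(49n/k)^k$ of them. The total probability of failure is at most
\[
\sum_{k=1}^{10n}\Bigl(\frac{k}{49n}\Bigr)^k\leq\sum_{k\geq1}\frac{k}{49n}\,2^{1-k}=\frac{4}{49n}.\qedhere
\]
\end{proof}

\section{Bounding the spectral norm of \texorpdfstring{$\hat N_\Gamma-N$}{the trimmed matrix}}\label{sec:norm}

Fix a path for which the conclusions of Lemma~\ref{lem:degrees} and Proposition~\ref{prop:integer} hold. We show by a deterministic argument that
\begin{equation}\label{eq:M}
\|M\|\leq2000\sqrt\Delta .
\end{equation}
Vectors in this section are indexed by $\Gamma$. Extending them by zero shows that \eqref{eq:integer} also holds with $M$ in place of $\hat N-N$, so the randomness of $\Gamma$ causes no difficulty.

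\subsection{Passing to powers of two}

Let $\mathcal S=\{1,2,4,\ldots\}$. Start from $x,y$ with $\|x\|_2^2=\|y\|_2^2=n$ and $x^\top My=n\|M\|$, and modify their coordinates one at a time. For a coordinate with value $z$, let $s$ be the least element of $\mathcal S$ with $s\geq|z|$. The form $x^\top My$ is affine in this coordinate, so we can replace $z$ by one of $\pm s$ without decreasing it. Since $s^2\leq1+4z^2$, we end with vectors such that
\begin{equation}\label{eq:rounded}
|x_i|,|y_i|\in\mathcal S\ \text{ for all } i\in\Gamma,
\qquad
\|x\|_2^2,\|y\|_2^2\leq5n,
\qquad
n\|M\|\leq\sum_{i,j}x_iM_{ij}y_j .
\end{equation}
Call a pair $(i,j)$ \emph{balanced} if $\Delta^{-1/2}\leq|y_j|/|x_i|\leq\Delta^{1/2}$, and \emph{unbalanced} otherwise.

\subsection{Bounding the contribution of the unbalanced pairs}

An unbalanced pair has $|x_iy_j|\leq(x_i^2+y_j^2)/\sqrt\Delta$. By Lemma~\ref{lem:degrees}, these pairs contribute to the sum in \eqref{eq:rounded} at most
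\begin{equation}\label{eq:unbalanced}
\frac1{\sqrt\Delta}\sum_{i,j}|M_{ij}|(x_i^2+y_j^2)
\leq\sqrt\Delta\,\bigl(\|x\|_2^2+\|y\|_2^2\bigr)\leq10n\sqrt\Delta .
\end{equation}

\subsection{Bounding the contribution of the balanced pairs}

Consider the balanced pairs with $|x_i|\leq|y_j|$, and group them by the value $s=|x_i|$. Their contribution is exactly $\sum_{s\in\mathcal S}s^2\,u_s^\top Mv_s$, where
\[
(u_s)_i=\frac{x_i}{s}\,\one\bigl[|x_i|=s\bigr],
\qquad
(v_s)_j=\frac{y_j}{s}\,\one\bigl[s\leq|y_j|\leq s\sqrt\Delta\bigr].
\]
These are integer vectors. With $k_s=\|u_s\|_1+\|v_s\|_1$, we therefore obtain from \eqref{eq:rounded} that
\[
k_s\leq\|u_s\|_2^2+\|v_s\|_2^2\leq\frac{10n}{s^2},
\qquad
\|u_s\|_2\|v_s\|_2\leq\frac{5n}{s^2},
\qquad
\|u_s\|_\infty\|v_s\|_\infty\leq\sqrt\Delta .
\]
Thus \eqref{eq:integer} applies to $u_s,v_s$. As $d\leq\Delta$ and $5\cdot10^{1/4}\leq9$, it gives
\[
s^2\,u_s^\top Mv_s\leq19\sqrt\Delta\,\bigl(9n\,s^{-1/2}+s^2k_s\bigr).
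\]
Both terms are summed by a geometric series:
\[
\sum_{s\in\mathcal S}9n\,s^{-1/2}\leq31n,
\qquad
\sum_{s\in\mathcal S}s^2k_s
\leq\|x\|_2^2+\sum_j|y_j|\sum_{s\in\mathcal S,\ s\leq|y_j|}s
\leq\|x\|_2^2+2\|y\|_2^2\leq15n .
\]
These pairs hence contribute at most $19\cdot46\,n\sqrt\Delta=874\,n\sqrt\Delta$.

The balanced pairs with $|y_j|<|x_i|$ obey the same bound: exchange the roles of $x$ and $y$, using the conditions $|y_j|=s$ and $s<|x_i|\leq s\sqrt\Delta$. Together with \eqref{eq:rounded} and \eqref{eq:unbalanced} this gives $\|M\|\leq(10+2\cdot874)\sqrt\Delta$, which proves \eqref{eq:M}.

\subsection{Proof of Theorem~\ref{thm:main}}

Write $\hat N_\Gamma-N=(\hat N-N)_\Gamma-(N-N_\Gamma)$. The first matrix has norm $\|M\|$. The second has at most $2mn$ nonzero entries, each at most $d/n$, so its Frobenius norm is at most $d\sqrt{2m/n}$. Therefore, with probability at least $1-1/n-\e^{-d}$,
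\begin{equation}\label{eq:final}
\|\hat N_\Gamma-N\|\leq2000\sqrt{11d+1+\ln\frac{n}{m+1}}+d\sqrt{\frac{2m}{n}} .
\end{equation}
In both parts of the theorem $d=\kappa^5T_n/n\to\infty$, so this probability tends to one.

For (a), take $m=0$. Then $\hat N_\Gamma=\hat N$ and $\ln n=O(d)$, so the right-hand side of \eqref{eq:final} is $O(\sqrt d)$.

For (b), take $m=\lfloor n\e^{-T_n/n}\rfloor$. Then $\ln(n/(m+1))\leq T_n/n\leq d$ and $d\sqrt{2m/n}\leq\sqrt2\,d\,\e^{-T_n/(2n)}\to0$, so the right-hand side is again $O(\sqrt d)$. \qed

\medskip
The bound \eqref{eq:final} is nonasymptotic, and its proof applies to every stationary Markov chain on $[n]$ that satisfies \eqref{eq:kappa}.

\section{Proof of Corollary~\ref{cor:gap}}\label{sec:cor}

Let $U\in\R^{n\times K}$ have as its columns the normalized indicator vectors of the clusters, which are orthonormal. By \eqref{eq:P},
\[
N=\frac{T_n}{n}\,UB_nU^\top,
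\qquad\text{where}\qquad
(B_n)_{ab}=\frac{n\,\pi_ap_{ab}}{\sqrt{|\V_a||\V_b|}}\longrightarrow\frac{\pi_ap_{ab}}{\sqrt{\alpha_a\alpha_b}} .
\]
The limiting matrix is invertible by Assumption~\ref{ass}. Thus $\sigma_i(N)=\Theta(T_n/n)$ for $i\leq K$, and $\sigma_i(N)=0$ for $i>K$. Weyl's inequality $|\sigma_i(\hat N_\Gamma)-\sigma_i(N)|\leq\|\hat N_\Gamma-N\|$ and Theorem~\ref{thm:main}(b) give the claim, since $\sqrt{T_n/n}=o(T_n/n)$. \qed

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

Choose a state $j$ with $\Pi_j\geq1/n$, so that $\E[D_j]\geq T_n/n$. For large $n$ we have $N_{ij}\leq d/n\leq1/4$ for all $i$. As $\hat N_{ij}$ is a nonnegative integer,
\[
\|\hat N-N\|^2\geq\sum_i(\hat N_{ij}-N_{ij})^2\geq\sum_i\bigl(\hat N_{ij}^2-\tfrac12\hat N_{ij}\bigr)\geq\tfrac12D_j .
\]
Let $\theta=1/(4\e^2\kappa^5)$, and apply Lemma~\ref{lem:mgf} to the matrix that equals $-\theta$ in column $j$ and zero elsewhere. Markov's inequality yields
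\[
\P\Bigl[D_j\leq\frac{T_n}{2n}\Bigr]\leq\exp\Bigl(-\frac{\theta T_n}{2n}+\e^2\theta^2d\Bigr)=\exp\Bigl(-\frac{\theta T_n}{4n}\Bigr).
\]
The proposition holds with $\mathfrak e=\theta/4$. \qed

\appendix

\section{Proofs of Section~\ref{sec:properties}}\label{app}

\subsection{Proof of Lemma~\ref{lem:kappa}}\label{app:kappa}

Every $\pi_b=\sum_a\pi_ap_{ab}$ is positive. By \eqref{eq:P}, the ratio $P_{ij}/\Pi_j=p_{ab}/\pi_b$ takes finitely many positive values, none of which depends on $n$. Moreover $|\V_b|\geq\lfloor n\alpha_b\rfloor\geq n\alpha_b/2$, so $0<\Pi_j\leq2/(n\alpha_b)$ for $j\in\V_b$. \qed

\subsection{Proof of Lemma~\ref{lem:degrees}}\label{app:degrees}

By \eqref{eq:d}, the row and column sums of $N$ are at most $d$. Lemma~\ref{lem:mgf}, with $F$ the indicator of column $j$, thus gives $\E[\e^{D_j}]\leq\e^{d+\e^2d}\leq\e^{9d}$. Let $D=\max_{j\in\Gamma}D_j$. At least $m+1$ states have $D_j\geq D$, so
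\[
\E[\e^{D}]\leq\frac1{m+1}\sum_{j\in[n]}\E[\e^{D_j}]\leq\frac{n}{m+1}\,\e^{9d}.
\]
By Markov's inequality, $D\leq10d+\ln(n/(m+1))$ with probability at least $1-\e^{-d}$. A path leaves a state at most once more than it enters it, so row $j$ of $\hat N$ sums to at most $D_j+1$. Every row and column of $M$ therefore has $\ell_1$-norm at most $D+1+d\leq\Delta$ on this event. \qed

\end{document}
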